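\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }

\begin{document}

\title{Columnar order and two-step melting in $2d$ hard core lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contour methods are used to determine the high density phases of the square lattice gases with exclusion of up to four (4NN) and up to ten (10NN) shells of neighbors. Both can be mapped onto tilted hard squares that are allowed to overlap at their corners, and both have infinitely many close packed states. We prove that at large activity the 4NN gas has exactly eight periodic phases and the 10NN gas exactly twelve. All of them are columnar, and their correlations decay exponentially. For these models even the existence of a phase transition had rested on numerical evidence and formal expansions. We also prove that the 4NN gas orders in at least two steps if the exclusion between the two checkerboard sublattices is given a long enough range. In three successive ranges of activity it then has one fluid phase, two sublattice phases and eight columnar phases.
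\end{abstract}

\maketitle

\section{Introduction}

Particles that do nothing but exclude one another can still order, and hard core lattice gases are the simplest setting in which to ask how. In the $k$NN gas on the square lattice a particle forbids the first $k$ shells of neighboring sites, and the only parameter is the activity $z=e^\mu$. Fernandes, Arenzon and Levin~\cite{FAL} simulated the cases $k\le5$ and found the 4NN gas to be anomalous. Its transition at $\mu\simeq4.705$ is continuous, with Ising exponents, whereas the Landau-Lifshitz classification~\cite{Domany} requires a first order transition. Nath and Rajesh~\cite{NR} later found numerically that this transition only selects a checkerboard sublattice, and that columnar order appears in a second step, at $\mu\simeq5.07$. They also found two transitions for 10NN.

Much less has been proved. Order at high density is known for 1NN~\cite{Dob} and 3NN~\cite{HePr}. Mazel, Stuhl and Suhov~\cite{MSS} established it for every $k$ with finitely many periodic close packed states. This leaves 39 values~\cite{MSS,Kra}, beginning with $k=2,4,5,10,11$, for which rows of particles slide at no cost. Hadas and Peled~\cite{HP} proved columnar order for $k=2$. Their proof uses reflection positivity, which is not available for the larger cores (see also~\cite{He}). We know of no proof that the 4NN or the 10NN gas has more than one Gibbs state.

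Here we find all the periodic Gibbs states of these two gases at large $z$. Sliding is not the only obstacle. The particles interlock, so that they are not tiles, and there are defects much cheaper than the gaps whose entropy drives the ordering. The main step is a counting argument which shows that these cheap defects carry almost no entropy. We also obtain a one component gas for which the two-step scenario of Ref.~\cite{NR} can be proved.

Section~\ref{s.models} introduces the models and their order parameters. The theorems are stated and proved in section~\ref{s.results}, and section~\ref{s.concl} discusses what they leave open.

\section{Exclusion models, sublattices and order parameters}
\label{s.models}

A configuration of $N$ particles has weight $z^N$. A Gibbs state is \emph{periodic} if it is invariant under two independent lattice translations. A \emph{phase} is an extreme point of the set of periodic Gibbs states.

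\subsection{4NN and 10NN}

We describe the site $(i,j)$ by $x=i+j$ and $y=i-j$, so that $x+y$ is even. The parity of $x$ tells the checkerboard sublattice, and we call it the \emph{parity} of the particle. Fix an even number $s=2m\ge4$. A particle at $(x,y)$ is drawn as the square $[x,x+s)\times[y,y+s)$, made of $s^2$ unit \emph{pixels}. Pixels, and particles, are located by their lower left corners. The hard core rule is that
\begin{equation}
\text{two particles share at most one pixel.}
\label{rule}
\end{equation}
For $s=4$ this forbids the squared distances $1,2,4,5$ of the original lattice, which is the 4NN gas. For $s=6$ it forbids those up to 17, which is the 10NN gas. The picture of 4NN as tilted hard squares~\cite{FAL} is therefore not quite exact: the displacement $(3,0)$ is allowed, and it makes two squares of opposite parity overlap at a corner.

There are $2s$ columnar sublattices, with \emph{labels} $(v,a)$ and $(h,a)$, $0\le a<s$. A site or particle is \emph{aligned} with $(v,a)$ if $x\equiv a$, and with $(h,a)$ if $y\equiv a \pmod s$. If $\rho_j$ is the density of particles aligned with $j$, the order parameters of Ref.~\cite{NR}, normalized by the maximum density $2/s^2$, are
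\begin{align}
Q_{\rm sl}&=\frac{s^2}{2}\Big|\sum_a(-1)^a\rho_{(v,a)}\Big|,\\
Q_{\rm cl}&=\frac{s^2}{2}\Big|\,\Big|\sum_a\zeta^a\rho_{(v,a)}\Big|-\Big|\sum_a\zeta^a\rho_{(h,a)}\Big|\,\Big|,
\end{align}
with $\zeta=e^{2\pi i/s}$.

\subsection{Extended exclusion between the sublattices}

Besides (\ref{rule}) we allow a finite set $\mathcal E$ of further forbidden displacements. It must have the symmetry of the lattice and join only sites of opposite parity. The 4NN and 10NN gases have $\mathcal E=\emptyset$. The gas 4NN$_R$ has $s=4$ and forbids all pairs of opposite parity with $\max(|\Delta x|,|\Delta y|)\le R$. The two sublattices then behave like the species of a Widom-Rowlinson mixture~\cite{Ruelle,LG}. For mixtures with many species, more than one kind of order has been proved~\cite{RL}.

\section{Results}
\label{s.results}

Below, $c$ and $C$ are positive constants that depend only on $s$ and may change from line to line.

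\stmt{Theorem 1} \emph{For every even $s\ge4$ and every $\mathcal E$ there is $z_0$ such that, for $z\ge z_0$, the periodic Gibbs states are exactly the mixtures of $2s$ distinct states $\nu_j$, one for each label. In $\nu_j$ a site is occupied with probability $1/m+O(z^{-c})$ if it is aligned with $j$, and $O(z^{-c})$ otherwise. The state $\nu_j$ is invariant under all translations that preserve $j$, and its correlations decay exponentially. The pressure per site is}
\begin{equation}
\frac{2}{s^2}\left[\mu+z^{-1/m}\left(1+O(z^{-c})\right)\right].
\label{eos}
\end{equation}

In particular $Q_{\rm sl}$ and $Q_{\rm cl}$ are $1-O(z^{-c})$. For 4NN, Eq.~(\ref{eos}) confirms the first two terms of the formal expansion of Ref.~\cite{NR}.

\stmt{Theorem 2} \emph{For large $R$ the 4NN$_R$ gas has}

\emph{(a) a unique Gibbs state for $z\le c/R^2$;}

\emph{(b) exactly two phases for $CR^{-2}\ln R\le z\le1/10$, each invariant under all lattice symmetries that preserve parity, with $Q_{\rm sl}>0$ and $Q_{\rm cl}=0$;}

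\emph{(c) exactly eight phases, all columnar, for $z\ge z_0(R)$.}
\medskip

Subsections A--E prove Theorem 1, with $z$ large throughout, and subsection F proves Theorem 2. The sticks used below come from Ref.~\cite{HP}, and the expansion about independent columns goes back to Refs.~\cite{BN,RD,NR}. The induction is that of Pirogov-Sinai theory in the form of Ref.~\cite{Zah}. Coarse graining about an oriented reference state was used for long rods in Ref.~\cite{DG}.

Squares of a grid \emph{touch} if they share a side or a corner, and ``connected'' refers to touching unless sides are specified. Distances are in the maximum norm. We use the following fact~\cite{Timar}. If $H$ is finite and connected, then in each side-connected component of its complement the squares that touch $H$ form a side-connected set.

\subsection{Holes and sticks}

Let $n(p)\le2$ be the number of particles covering the pixel $p$. A pixel with $n\ne1$ is a \emph{defect}. A \emph{hole} is a connected component $H$ of defects, and its \emph{deficiency} is $d(H)=\sum_{p\in H}[1-n(p)]$. Areas in pixels are written $|\cdot|$.

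For a pixel that is not a defect, let $X$ and $Y$ be the coordinates modulo $s$ of the particle covering it. Two such pixels that are horizontal neighbors belong to one particle or to two abutting ones, so they have the same $X$. Vertical neighbors have the same $Y$. In both cases they have the same parity.

A \emph{vertical stick} is a maximal vertical segment of unit edges, each separating two non-defect pixels with different $Y$. It can end only at a defect. Horizontal sticks are defined with $X$. Two sticks cannot cross, because four particles would then have a common corner, and hence the same $X$ and $Y$. We locate an edge by the pixel on its right, or above it.

A \emph{$v$-slit} is an empty hole of width $s$ and height 2, and an \emph{$h$-slit} is its transpose. A \emph{pinwheel} is an empty rectangular hole surrounded by four particles, each overhanging one of its corners in cyclic order.

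\stmt{Lemma 1} \emph{A finite hole has $d(H)\ge|H|/3$. If $d(H)\le2s$, it is a slit, or a pinwheel with even sides $w,h$ and $w+h\le s$.}

\pf Let particles at $(0,0)$ and $(s-1,s-1)$ overlap. A particle at $(x,y)$ covering the pixel $(s,s-2)$ shares at least two rows with the first, which forces $x=s$. It then shares $s-1$ columns with the second, which forces $y=-1$. Since $(s,-1)$ is not a site, this pixel is empty, and so is $(s-2,s)$. We call these two pixels the notches of the overlap.

No pixel is a notch of two overlaps. Indeed, two of the other diagonal neighbors of $(s,s-2)$ are non-corner pixels of our particles, and the last would require a particle at $(2,-2)$. Hence $d(H)$ is the sum over empty pixels of a charge, equal to $1/2$ for a notch and to 1 otherwise. Also $d(H)\ge|H|/3$.

Suppose that particles of both parities touch $H$. In each component of the complement of $H$ the pixels touching $H$ have a single parity, say even for the unbounded component. Let $P$ be a highest odd particle touching $H$. A line going up from a non-corner pixel of its top row must reach $H$. The last pixel before $H$ is covered by an odd particle touching $H$, so the line reaches $H$ at once. No particle rests on $P$, since it would be odd, be higher, and touch $H$.

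Thus the $s$ pixels just above $P$ are empty pixels of $H$, except above an overlapped corner of $P$. A notch shares a side with an odd particle, so the only notches of $H$ above $P$ belong to such corners. The charge above $P$ is therefore at least $s$, or $s-3/2$ if one top corner is overlapped. If both are, the two overlapping particles leave a channel of width $s-2$ whose lowest $s-2$ rows cannot be covered. The charge is then at least $(s-2)^2-1\ge s-3/2$. The other three directions give disjoint sets of pixels, so $d(H)\ge4s-6>2s$.

If $d(H)\le2s$, the hole is thus bounded by particles of one parity and is a union of empty $2\times2$ squares. If it has a side of length at least $s$, it contains a slit and equals it. Otherwise, along each side some particle overhangs one of the ends. This can happen only at a convex corner where $H$ does not touch itself, and only one particle can overhang there. There are as many sides as corners, so all corners are of this kind and $H$ is a pinwheel. Finally, even $w,h<s$ with $wh\le2s$ satisfy $w+h\le s$. $\square$

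\subsection{Independent columns}

Define $\epsilon$ and $t$ in $(0,1)$ by
\begin{equation}
z\epsilon^m=1-\epsilon,\qquad \epsilon=t^{2s}.
\label{eps}
\end{equation}
Up to a factor that depends only on the area, $z^N$ equals
\begin{equation}
\mathsf w=(1-\epsilon)^Nt^{d},
\end{equation}
where $d$ is the total deficiency. A slit costs $\epsilon\simeq z^{-1/m}$, while a pinwheel may cost as little as $t^4\gg\epsilon$.

Put $\Lambda=\lceil\ln z\rceil$ and choose integers
\begin{equation}
M\simeq\Lambda^4,\quad W\simeq\Lambda^5,\quad
\ell\simeq\frac1{\epsilon\Lambda^2},\quad L\simeq\frac{\Lambda^2}{\epsilon},
\end{equation}
such that each of $s,M,W,\ell,L$ divides the next. We take $z$ so large that $M$ exceeds the range of $\mathcal E$. The \emph{$v$-cells} form a grid of $W\times L$ rectangles and the \emph{$h$-cells} a grid of $L\times W$ rectangles. Distances between cells are counted in cells. Areas in units of $WL$ are written $\|\cdot\|$.

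We now consider the label $(v,0)$ and its $v$-cells. The definitions are carried to the other labels by the reflection $x\leftrightarrow y$ and the translations by $(a,a)$. These translations move the grid by less than $s$ pixels, and we keep the same names for the moved cells.

An aligned configuration consists of columns, each a sequence of particles and $s\times2$ gaps. Its weight $\mathsf w$ is the probability of these sequences when each item is a gap with probability $\epsilon$. An item belongs to the cell containing its lower left pixel. The \emph{overshoot} of a column at a horizontal line is the distance up to the start of the next item.

The overshoot is a Markov chain on $m$ states with stationary law $\pi=1/m+O(\epsilon)$. The eigenvalues solve $\lambda^m=\epsilon\lambda^{m-1}+1-\epsilon$. They lie within $O(\epsilon)$ of the distinct $m$th roots of unity $\omega$, and $\lambda^m=1-\epsilon(1-\bar\omega)+O(\epsilon^2)$. The chain therefore relaxes over a length of order $1/\epsilon$. For the overshoots $\eta,\eta'$ of all the columns at the bottom and top of a cell, the transition probability obeys
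\begin{equation}
\left|P(\eta,\eta')/\pi(\eta')-1\right|\le\delta=e^{-c\Lambda^2}.
\end{equation}

A cell is \emph{perturbed} if a non-aligned particle belongs to a cell within distance 4. We \emph{mark} each unperturbed cell independently, with probability $1-(1-\delta)\pi(\eta')/P(\eta,\eta')\le2\delta$. A cell that is neither perturbed nor marked is \emph{clean}. Summing over the content of a clean cell gives $(1-\delta)\pi(\eta')$ whatever $\eta$ is, so a clean cell cuts all dependence along its columns.

Let $V$ be a finite set of cells whose complement is side-connected. Let $\partial V$ be the cells of $V$ that share a side with the complement, and $V^\circ=V\setminus\partial V$. Define $Z(V)$ as the total weight of configurations in $V$ that perturb no cell outside $V$. In this sum the overshoots entering $V$ from below are drawn from $\pi$, and those leaving at the top are free. Aligned configurations contribute exactly 1.

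A \emph{polymer} is a connected set $G$ of this kind. Let $Z^*(G)$ be the part of $Z(G)$ in which no cell of $\partial G$ is clean, and put
\begin{equation}
f(G)=\frac{Z^*(G)}{(1-\delta)^{\|\partial G\|}Z(G^\circ)}.
\label{f}
\end{equation}
The outermost components of non-clean cells, together with what they enclose, are polymers that do not touch. Each contributes $Z^*(G)$, and every remaining cell contributes $1-\delta$. Inserting (\ref{f}) and iterating gives
\begin{equation}
Z(V)=(1-\delta)^{\|V\|}\sum_{\{G\}}\prod_Gf(G).
\end{equation}
The sum is over families in which any two polymers either do not touch or are nested, $G'\subset G^\circ$. This condition can fail only if their boundaries touch or meet. At most $C^k$ polymers have $\|\partial G\|=k$ and a given boundary cell. The cluster expansion~\cite{KP,FV} therefore converges as soon as
\begin{equation}
f(G)\le e^{-c\Lambda\|\partial G\|},
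\label{peierls}
\end{equation}
and it then gives
\begin{equation}
\big|\ln Z(V)-q\|V\|\big|\le\|\partial V\|,\qquad |q|\le z^{-c}.
\label{kp}
\end{equation}

We prove (\ref{peierls}) by induction on $\|G\|$. In treating $G$ we may use (\ref{kp}) for all $V$ with fewer cells, where $q$ refers to the gas of polymers with fewer cells than $G$. By symmetry this $q$ is the same for all labels.

\subsection{Contours}

Fix a polymer $G$ for the label $(v,0)$ and a configuration counted in $Z(G)$, with marks drawn for every label. The \emph{depth} of a $v$-cell of $G$ is its distance from the complement. Non-aligned particles have depth at least 5.

Link two defects if they are within distance $10M$, and call the linked components \emph{groups}. A group is \emph{heavy} if its deficiency exceeds $2s$. By Lemma 1, any other group consists of pinwheels or is a single slit, which we call \emph{isolated}. A defect is \emph{rare} unless it lies in an isolated slit. In this subsection we ignore defects of depth 1.

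Just to the left of an isolated $v$-slit $Y$ is constant, while across the slit it jumps by 2. Hence
\begin{quote}
(S) a vertical stick longer than $9M$ runs up or down from the left side of an isolated $v$-slit.
\end{quote}
The transposed statement holds for $h$-slits.

Divide the $v$-cells into $M\times\ell$ \emph{$v$-tiles}, and the $h$-cells into $\ell\times M$ \emph{$h$-tiles}. A stick \emph{traverses} a rectangle if it runs through it and protrudes at both ends. No rectangle is traversed in both directions. Let $A_v$ consist of:
\begin{itemize}
\item the $v$-tiles that are traversed, together with the $\Lambda$ tiles above them, by one vertical stick;
\item the $v$-tiles outside $G$ or at depth 1;
\item every vertical interval of fewer than $\Lambda$ tiles between two tiles of the preceding kinds.
\end{itemize}
Define $A_h$ in the transposed way, without the second item. No horizontal stick traverses a tile of $A_v$ or one of the $\Lambda$ tiles above it. Each tile of $A_h$, and each of the $\Lambda$ tiles on its right, is traversed by a horizontal stick. Thus
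\begin{quote}
(D) $A_v$ extended upward by $\Lambda$ tiles is disjoint from $A_h$ extended rightward by $\Lambda$ tiles.
\end{quote}
We also record two properties, which hold together with their transposes:
\begin{quote}
(Z1) no horizontal stick traverses a tile of $A_v$;

(Z2) a $v$-tile traversed by a vertical stick, together with the $\Lambda$ tiles above it, is in $A_v$.
\end{quote}

For $v$-cells, a \emph{flaw} is a tile outside $A_v$, a rare defect, or a mark for a vertical label. Suppose a $v$-cell of depth at least 3 and its eight neighbors have no flaw. A horizontal stick near it would be shorter than $3M$ by (Z1). Its two ends would then lie on the same isolated slit, which is impossible. By (S) there is no $h$-slit either. Hence $X$ is constant and the cell is aligned with one vertical label. Touching cells of this kind have the same label. The transposed definition and conclusion apply to $h$-cells.

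A cell is \emph{good} if there is no flaw within distance 12; for $v$-cells we also require depth at least 15. Since $A_v$ and $A_h$ are disjoint, good $h$-cells are more than $10L$ away from good $v$-cells. They are more than $3L$ away from the outside of $G$, because horizontal sticks need non-aligned particles.

The \emph{contour} $U$ is the connected component, containing $\partial G$, of the part of $G$ not covered by good cells. Each side-connected component of $G\setminus U$ is lined by good cells with a single label, and is a union of cells of that orientation. We count the outside of $G$ as one more component, with label $(v,0)$.

From now on we put every component with a vertical label entirely in $A_v$, and every other component entirely in $A_h$. This changes nothing next to $U$. Let $\N\subset U$ be the set belonging to neither. Let $b$ be the number of tile sides on the boundaries of $A_v$ and $A_h$, $r$ the number of rare defects in $U$, and $u$ the number of marks on cells meeting $U$. Put
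\begin{equation}
J=\|\N\|+b+r+u.
\end{equation}
Finally, let $F_v$ be $A_v$ extended downward by two tiles, and $F_h$ be $A_h$ extended leftward by two tiles.

\stmt{Lemma 2} \emph{(i) $b\le C|\N|/(M\ell)$ and $|F_v\setminus A_v|+|F_h\setminus A_h|\le4|\N|/\Lambda$.}

\emph{(ii) $\|U\|\le C(J+\|\partial G\|)$.}

\emph{(iii) If no cell of $\partial G$ is clean, $J\ge c\|\partial G\|$.}

\emph{(iv) There are at most $C^k$ labeled contours with $\|U\|\le k$.}

\pf (i) By (D) and the filling of short intervals, the $\Lambda$ tiles above each upper boundary side of $A_v$ lie in $\N$. By (D), so does the tile beyond each left boundary side. There are as many lower sides as upper ones, and as many right sides as left ones. The same holds for $A_h$ after transposition.

(ii) Take a point of $U\cap A_v$ of depth at least 15. Its cell has a flaw within distance 12. Walk toward this flaw and stop at the first flaw encountered. The walk stays in $A_v$ and in cells that are not good, so it stays in $U$. It therefore ends at an object counted by $b$, $r$ or $u$. Each such object accounts for at most $C$ cells. Points of $U\cap A_h$ are treated likewise.

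(iii) A marked cell of $\partial G$ is counted by $u$. A perturbed one is within distance 4 of a non-aligned particle. The cells of depth 3 are aligned with $(v,0)$, so the cells between them and that particle cannot all be free of flaws in their neighborhoods. The walk used in (ii) again finds an object counted by $J$ within bounded distance.

(iv) Starting from $\partial G$, we discover cells contained in $U$. For each discovered cell we ask which of its eight neighbors lie in $U$, and whether the $L\times L$ grid block containing it does. If the block does, all its cells of both orientations are discovered. This takes at most $18k$ binary answers.

Let $D$ be the distance from a point of $U$ to the good $h$-cells. Its $v$-cell lies in $U$ if $D>L$, its $h$-cell does if $D\le2L$, and its block does if both hold. Following paths in $U$, we see that all of $U$ is discovered. There are at most $Ck$ components to label. $\square$

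\subsection{Counting the defects}

Fix $U$, its labels, $A_v$ and $A_h$. Let $\Omega$ be the set of configurations in a large rectangle of cells around $G$ that obey (\ref{rule}), satisfy (Z1), (Z2) and their transposes, and are aligned on each component of the complement of $U$ with its label. The overshoots at the bottom of the rectangle are given, and the columns are continued outside it by close packing.

\stmt{Lemma 3} \emph{There is $c>0$ such that}
\begin{equation}
\sum_\Omega\mathsf w\,e^{c\Lambda r}\le\exp\left(-c\epsilon|\N|+\|U\|\right).
\label{count}
\end{equation}

\pf Let $U^+$ be $U$ together with the cells of the components that touch it, so that $|U^+|\le C|U|$. First specify the heavy groups that meet $U^+$, with the values of $n$ on them. Then scan the pixels in order of increasing $x+y$.

If the current pixel $p$ is a known defect, or is covered by an earlier particle, it is already decided whether a particle is located at $p$. Otherwise $p$ is a \emph{node}. At a node we either place a particle, with weight $1-\epsilon$, or declare $p$ to be the lower left pixel of an empty rectangle. Outside $U^+$ this rectangle can only be a gap for the local label, so the options have total weight 1. Inside $U^+$ it is an isolated slit or a pinwheel.

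We use Kraft's inequality for this decision tree. If the options at each node $p$ have total weight at most $e^{\phi(p)}$, then the sum over outcomes of the weight times $e^{-\sum\phi}$ is at most 1. Before applying it we move weight between nodes. Compensating factors are attached only to defects of the specified heavy groups and of rectangles declared in $U^+$.

\smallskip\emph{Pinwheels.} Call a node within distance $2s$ of $U$ \emph{forced} if every configuration of $\Omega$ consistent with the choices made so far has a defect within distance $3s$ of it.

The corner $p=(x,y)$ of a pinwheel is forced. It is within $2s$ of $U$, since the surrounding particles are not aligned with a common label. One of them is located at $p'=(x+w-s,y+h)$ or at $p'=(x+w,y+h-s)$. Because $w+h\le s$, every particle that could cover $p$ or $p'$ without being located there comes before $p$ in the scan. None of them does cover $p$ or $p'$, unless $p'$ is a known defect. In a continuation with no defect at $p$ or $p'$, there would be particles at both. These would share at least four pixels, which is impossible.

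We multiply all options at a forced node by $1-t$. There are at most $C$ forced nodes per defect, so a factor $(1-t)^{-C}$ on each defect compensates for this.

\smallskip\emph{Slits.} Consider a vertical stick with an edge within $10s$ of a pixel that lies in the same pixel column and outside $F_v$. The part of the stick from the first such edge upward is its \emph{tail}. The two tiles above that pixel's tile are not in $A_v$. By (Z2) the tail has length at most $(\Lambda+5)\ell\le C/(\epsilon\Lambda)$. Horizontal tails are defined by transposition. All tails lie well inside $U^+$. A tail is \emph{long} if its length is at least $5s$.

A node $(x,y)$ is \emph{warned} if a vertical tail has an edge at $(x',y-3s)$ with $x\le x'\le x+s$, or if the transposed condition holds. This depends only on earlier choices. Two facts follow from the definitions.
\begin{itemize}
\item A long tail ends at a rare defect, or at an isolated slit whose node is warned.
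\item An isolated $v$-slit at an unwarned node outside $F_v$ starts a long tail of its own. Indeed, the stick in (S) cannot run downward, as it would warn the node. The same holds for $h$-slits outside $F_h$.
\end{itemize}

We multiply all options at a warned node by $1-\epsilon\Lambda$. A tail warns at most $s+1$ nodes per edge. The loss is thus at most a constant factor per long tail, and a factor $1-C\epsilon\Lambda$ per short one. We also multiply each slit of the second item by a small constant $\kappa$.

These losses are compensated at the far ends of the tails. A long tail gives a factor $C/\kappa$ to the defect at which it ends. A short one is covered by another factor $(1-t)^{-C}$, since $\epsilon\Lambda\ll t$. At most four tails end at a defect. Finally, we give each rare defect the factor $e^{c\Lambda}$ required in (\ref{count}), and each defect a spare factor $e^{C\epsilon}$.

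\smallskip\emph{Sums at the nodes.} For small $c$, the modified weight of a pinwheel is at most $t^3$. The options at a forced node then add up to at most $(1-t)(1+Ct^3)\le1-\epsilon$. At a warned node that is not forced they add up to at most $(1-\epsilon\Lambda)(1+C_\kappa\epsilon)\le1-\epsilon$, where $C_\kappa$ depends only on $s$ and $\kappa$.

At the remaining nodes there are no pinwheels and no factors $C/\kappa$. Let $T$ consist of $\N$ and the points within $3M$ of the boundary of $A_v$ or $A_h$. By Lemma 2(i), $|T|\le C|\N|$. By (S) and (Z1) there is no isolated $h$-slit at a node of $A_v\setminus T$, and no isolated $v$-slit at a node of $A_h\setminus T$. At every node of $U^+$ we can therefore take
\begin{equation}
\phi=\epsilon\left(1_{F_v}+1_{F_h}-1+3\kappa1_T+Ct\right).
\end{equation}

Here $1_{F_v}+1_{F_h}-1=1_{F_v\setminus A_v}+1_{F_h\setminus A_h}-1_\N$. The set $\N$ is a union of $M\times M$ squares. Each contains at least $M^2/(2s^2)$ nodes, minus $C$ times its number of defects, and this correction is paid by the spare factors. By Lemma 2(i), what remains of $\sum\phi$ is at most
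\begin{equation}
-\epsilon|\N|\left(\frac1{2s^2}-\frac4\Lambda-C\kappa\right)+C\epsilon t|U|.
\end{equation}
We fix $\kappa$ so that the bracket exceeds $1/(4s^2)$.

\smallskip\emph{Heavy groups.} A heavy group of $k$ defects has $d\ge2s+1$ and $d\ge k/3$. Hence $d-2s\ge1/2+k/(12s+6)$. At most $(CM^2)^k$ such groups contain a given pixel. For small $c$, their modified weights add up to at most
\[
\epsilon t^{1/2}\sum_{k\ge1}\left(C_\kappa M^2e^{c\Lambda}t^{1/(12s+6)}\right)^k\le\epsilon t^{1/2}.
\]
The sum over all choices of heavy groups is thus at most $\exp(\epsilon t^{1/2}|U^+|)$. Since $\epsilon t^{1/2}WL\to0$ as $z\to\infty$, Eq.~(\ref{count}) follows. $\square$

\subsection{The columnar phases}

We first show that, for some $c>0$,
\begin{equation}
\sum\mathsf w\,e^{c\Lambda J}\le\exp\left(q\|G\|+C\|\partial G\|\right).
\label{main}
\end{equation}
The sum is over the configurations counted in $Z(G)$, averaged over the marks.

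Fix $U$, its labels, $A_v$, $A_h$ and the $u$ marks. In a component of $G\setminus U$ with label $j$, let $V$ be the set of cells at distance at least 6 from $U$. The cells at distance 5 are clean for $j$. Summing over the content of $V$ therefore gives at most $Z(V)$, for the label $j$, times the result of filling $V$ with aligned columns. We also fill a large rectangle around $G$ with aligned columns. Requiring the cells just below $G$ to be clean reproduces the overshoots drawn from $\pi$, at the price of a factor at most $(1-\delta)^{-\|\partial G\|}$.

The resulting configuration is in $\Omega$, because it is unchanged near $U$ and aligned elsewhere. The sets $V$ have fewer cells than $G$. Both $\sum\|\partial V\|$ and $\|G\|-\sum\|V\|$ are at most $C\|U\|$. Lemma 3 and Eq.~(\ref{kp}) thus bound the sum of $\mathsf we^{c\Lambda r}$ by
\[
(2\delta)^u\exp\left(q\|G\|+C\|U\|-c\epsilon|\N|\right).
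\]

By Lemma 2(i) and the choice of scales, $\epsilon|\N|\ge c\Lambda^2(b+\|\N\|)$. Given $U$ and its labels, $A_v$ and $A_h$ are determined by their $b$ boundary sides. These sides and the $u$ marks are chosen among at most $\Lambda^C\|U\|$ places, and each carries a factor $e^{-c\Lambda^2}$. Half of this exponent suffices to sum over them at the cost of $e^{\|U\|}$. For a fixed labeled contour we obtain, with a smaller $c$,
\[
\sum\mathsf w\,e^{2c\Lambda J}\le\exp\left(q\|G\|+C\|U\|\right).
\]
By Lemma 2(ii), for any constant $K$ and large $z$ we have $c\Lambda J\ge K\|U\|-CK\|\partial G\|$. With $K$ large, Lemma 2(iv) lets us sum over contours, which proves (\ref{main}).

Lemma 2(iii) and Eq.~(\ref{main}) give $\ln Z^*(G)\le q\|G\|-c\Lambda\|\partial G\|$. Equation~(\ref{kp}) gives $\ln Z(G^\circ)\ge q\|G\|-C\|\partial G\|$. Together they yield (\ref{peierls}), with a constant independent of $G$. The induction is complete, and (\ref{kp}) and (\ref{main}) hold for all volumes with a single $q$.

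The pressure per site is $-2\ln t+2q/(WL)$. With (\ref{eps}) and (\ref{kp}), this is Eq.~(\ref{eos}).

Given the outermost polymers, the configuration is generated by local rules from independent overshoots. The usual consequences of a convergent polymer expansion~\cite{FV} therefore apply. For each label $j$, the measures defined by $Z(V)$ converge to a periodic Gibbs state $\nu_j$, uniformly over all $V$ that contain a growing square. Correlations in $\nu_j$ decay exponentially.

With probability $1-O(z^{-c})$, a given cell and its neighbors lie outside all polymers. The content of the cell is then distributed as the stationary columns, up to an error $O(\delta)$. This gives the stated occupation probabilities, and shows that the $2s$ states are distinct.

It remains to treat an arbitrary periodic Gibbs state $\nu$. Let $G$ be a large square, and let $C_z$ denote constants that may depend on $z$. Keeping only the particles of depth at least 5 turns a sample of $\nu$ into a configuration counted in $Z(G)$. A layer of bounded thickness changes a partition function by a factor at most $e^{C_z\|\partial G\|}$. Any event for this configuration thus has probability at most $e^{C_z\|\partial G\|}$ times its relative weight in $Z(G)$.

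By (\ref{main}), (\ref{kp}) and Lemma 2(ii), $\|U\|\le C_z\|\partial G\|$ with probability tending to one as $G$ grows. All but a vanishing fraction of the points of $G$ are then far from $U$. Each of them is surrounded, at a large distance, by a side-connected circuit of cells that are clean for some label. These cells lie in flawless regions, so they are also clean in the original sample. By periodicity, there is almost surely a label $j$ with infinitely many disjoint clean circuits around the origin.

For each $j$ this is a tail event, and conditioning on it, or on any tail event contained in it, gives another Gibbs state. In that state, reveal the outermost clean circuit in a large box. The law inside is the one defined by $Z(V)$ for the enclosed set $V$, so the conditioned state is $\nu_j$. Hence $\nu$ is a mixture of the $\nu_j$.

Finally, a translate of $\nu_j$ is periodic and mixing, so it is one of the $2s$ states. Its occupation probabilities identify which. This proves Theorem 1.

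\subsection{The sublattice phases}

Part (c) of Theorem 2 is a case of Theorem 1. For the rest we use van den Berg's criterion~\cite{vdB}: two Gibbs states coincide if independent samples almost surely contain no infinite path of disagreement. Such a path consists of distinct occupied sites, taken alternately from the two samples, each excluding the next. Any $k$ given sites are occupied with probability at most $z^k$, and a site excludes at most $CR^2$ others. This proves (a).

For (b), divide the plane into boxes of side $a=\lfloor R/10\rfloor$. Particles located in touching boxes have the same parity. Link empty boxes that are at most 100 boxes apart, and call a linked component $\Gamma$ a \emph{wall}. Write $\#\Gamma$ for its number of boxes. The \emph{hull} of a finite wall is the complement of the unbounded component of its complement.

In each component of the complement of $\Gamma$, the boxes within distance 50 of $\Gamma$ have a single parity. Indeed, a path joining two of them can be rerouted along the edge of this neighborhood, where no box is empty.

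Following Dobrushin~\cite{Dob} and Ruelle~\cite{Ruelle}, shift by $(1,1)$ all particles of each bounded component whose parity differs from that of the unbounded one. The result is admissible. Particles of different components that end up within distance $R$ are near $\Gamma$, so they now have the same parity, and they are at least $a-1$ apart. In the middle of each box of $\Gamma$ there are now at least $(a/8)^2$ sites that can be occupied independently.

The operation is invertible given $\Gamma$ and the list of shifted components, of which there are at most $8\,\#\Gamma$. We can also delete given particles outside the hull. For $z\ge CR^{-2}\ln R$ it follows that, in any Gibbs state, the probability that $\Gamma_1,\Gamma_2,\dots$ are walls with disjoint hulls, and that $k$ given sites outside these hulls are occupied, is at most
\begin{equation}
z^k\prod_iR^{-10\,\#\Gamma_i}.
\label{walls}
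\end{equation}
At most $C^n$ walls of $n$ boxes contain a given box.

A periodic state has no infinite wall. Otherwise, with probability bounded away from zero, infinite walls would occupy a positive fraction of a large square of side $l$. Empty a frame of 12 boxes along its boundary, and replace the outside by a fixed even configuration with no empty box. This costs a factor $e^{O(l)}$ and produces a finite wall of order $l^2$ boxes, contradicting (\ref{walls}).

By (\ref{walls}) only finitely many hulls contain a given box. The boxes outside all hulls form a connected \emph{sea} of a single parity. This parity is a tail variable, so we may condition on it. If it is even, the density of odd particles is at most $CR^{-10}$, while that of even particles is at least $cR^{-2}$.

Take independent samples of two periodic states with even seas, and follow an infinite path of disagreement. Record each particle that lies outside the hulls of its own sample. When the path meets a particle inside an outermost hull, record that wall instead, and continue from the last particle of the path in that hull and sample. This gives an infinite sequence of distinct items.

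Recorded particles are even. Each can be followed by at most 8 particles, or by at most $C^n$ walls of $n$ boxes. A wall of $n$ boxes can be followed by at most $Cn^2R^2$ particles, or by at most $n^2C^{n'}$ walls of $n'$ boxes. By (\ref{walls}), the total probability of sequences of length $k$ with a given start is at most a constant times $[8z+o(1)]^k$, where $o(1)$ refers to $R\to\infty$. For $z\le1/10$ this tends to zero.

There is thus at most one periodic state with an even sea, and likewise with an odd sea. Periodic states exist, and a translation by $(1,1)$ exchanges the majority parity, so both occur. By uniqueness, each is invariant under every symmetry that preserves parity. In particular $Q_{\rm cl}=0$, which completes the proof of Theorem 2.

\section{Conclusions}
\label{s.concl}

We have shown that the 4NN and 10NN gases have columnar order at high activity, with exactly eight and twelve phases. Since the Gibbs state is unique at low activity, each has a phase transition. The two-valued order parameter used for 4NN in Ref.~\cite{FAL} therefore captures only part of the broken symmetry. If the Ising transition found there selects nothing but a checkerboard sublattice, as the simulations of Ref.~\cite{NR} indicate, then another transition must follow it. For the 4NN$_R$ gas, which has the same lattice symmetry and the same eight dense phases, the sequence of fluid, sublattice and columnar phases is now a theorem.

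Our methods do not reach the intermediate phase of the 4NN gas itself, nor the order or the exponents of any transition. The threshold $z_0$ that they provide is far above the numerical one.

The next gas with several reported transitions~\cite{NR}, 11NN, is not covered, and it behaves differently. Independent rows along $(4,2)$ give the pressure $\mu/20+O(z^{-1/2})$. Consider instead columns of the original lattice placed 4 apart, with particles 5 apart in each. Adjacent columns may be offset by 2 or by 3. Within a stretch of $k$ particles, each odd column can independently lengthen one spacing to 6. In the next stretch the even columns can do the same, and so on. The pressure is therefore at least
\[
\frac{\mu}{20}+\frac{\ln(k-2)-\mu/5}{40k+4}.
\]
For $k\simeq ez^{1/5}$ the second term is of order $z^{-1/5}$. Independent sliding rows thus miss the leading correction for 11NN, and a theory of its dense phase will need a different reference state.

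\end{document}
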